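\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A (The Tame Case)}
\newtheorem*{thmB}{Theorem B (The Wild Case)}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{exmp}{Example}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathscr T}
\newcommand{\mm}{\mathbf m}
\newcommand{\EE}{\mathbb E}
\newcommand{\tC}{\widetilde C}

\begin{document}

\title{Inversion for Tame and Artin--Schreier Covers\\ and Multiple Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Diaconu and Pa\c{s}ol proved that, in odd characteristic, the substitution $q\to 1/q$ turns a generating series of moments of quadratic L-functions into its compositional inverse. We prove such an inversion theorem for Galois covers of the line with any finite group of order prime to $q$, and for cyclic covers of degree $p$ in characteristic $p$. In the second case the series has to be corrected by an explicit sum over purely inseparable covers. The theorem for hyperelliptic curves is thereby extended to every finite field. We deduce the existence and uniqueness of axiomatic multiple Dirichlet series for the moments of Artin L-functions in tame families, and for the moments of quadratic L-functions in characteristic two.
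\end{abstract}

\tableofcontents

\section{Introduction}

The multiple Dirichlet series for the $r$-th moment of quadratic L-functions over $\mathbb F_q(x)$ is a sum, over monic polynomials $d$, of products of $r$ L-functions, corrected at the primes whose square divides $d$. When $r\ge4$ the functional equations do not determine the corrections. For odd $q$, Diaconu and Pa\c{s}ol \cite{DP} singled out one choice by a local-to-global axiom and a dominance axiom. These axioms are consistent because of their main theorem \cite[Theorem 7.5]{DP},
\begin{equation}\label{eq:DP}
C(C(\underline X,T,q),\,qT,\,1/q)=\underline X .
\end{equation}
Here $C(\underline X,T,q)$ is a generating series of moments over hyperelliptic curves, and the variables $\underline X$ record the ramified, inert and split primes. The identity extends a theorem of Getzler \cite{Ge} on curves of genus zero.

Whitehead \cite{Wh} derived functional equations from the axioms. Sawin \cite{Sa} extended the existence and uniqueness of the series to arbitrary products of power residue symbols, that is, to Kummer covers. Convergence and functional equations of his series are studied in \cite{Ha,SW}. For simply branched covers of degrees three and four, with $q$ prime to $6$, Chang \cite{Ch} obtained a local-to-global duality from prehomogeneous vector spaces. All these covers are tame. In this paper we prove the inversion theorem for every finite group in the tame case, and we find and prove the form it takes for Artin--Schreier covers.

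Let $k=\mathbb F_q$ have characteristic $p$, let $k'$ denote a variable finite extension of $k$, and let $G$ be a finite group of order prime to $p$. A {\it type} over $k'$ is a $G$-torsor over $k'((t))$, or equivalently over $k'[t,1/t]$. A $G$-torsor $E$ over $k'(x)$ has a type $E_v$ over the residue field of each finite place $v$, defined with the uniformizer $t=x-x(v)$. Its type $E_\infty$ is the torsor over $k'[x,1/x]$ that agrees with $E$ over $k'((1/x))$.

A {\it local factor} is a power series $X=\sum_{\beta\in\mathbb N^s}X_\beta T^\beta$ in $T=(t_1,\dots,t_s)$ whose coefficients are functions on types, with constant term the characteristic function of the unramified types. We require the $X_\beta$ to be trace functions of virtual sheaves (see Section \ref{s2}). Inverting all Frobenius eigenvalues then gives a local factor $X^\vee$; this is the meaning of $q\to1/q$. Put
\begin{equation}\label{eq:C}
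C(X)(\tau)=\sum_{(E,\;E_\infty\cong\,\tau)}\ \prod_v X(E_v),
\end{equation}
the sum being over isomorphism classes of pairs consisting of a torsor and an isomorphism. In all such products $v$ runs over the finite places, and $t_i$ is replaced by $t_i^{\deg v}$ in the factor at $v$.

\begin{thmA} --- For every finite group $G$ of order prime to $q$ and every local factor $X$, the series $C(X)$ is a local factor, and
\[
C\big(C(X)^\vee\big)^\vee=X .
\]
\end{thmA}

The case $G=\{\pm1\}$ gives \eqref{eq:DP}; see the remark in \S\ref{s31}.

Now let $G=\mathbb Z/p$ and $\wp(g)=g^p-g$, so that torsors are classes of functions $f$ modulo the image of $\wp$. A class over $k'((t))$ has a representative $ct^e+O(t^{e+1})$, where either $e=0$, or $e<0$, $p\nmid e$ and $c\neq0$. We call $ct^e$ its {\it type}. Similarly, a nonzero class modulo $p$-th powers has a representative $ct^e+O(t^{e+1})$ with $p\nmid e$ and $c\ne0$. We call $ct^e$ its {\it inseparable type}; here $e$ may have either sign. We read $c$ modulo $\wp(k')$ if $e=0$, and modulo $e$-th powers otherwise, so that both notions are independent of the uniformizer.

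Write $\TT_e$ for the space of symbols $ct^e$, and $\TT_-$, $\TT_+$ for the unions over $e<0$ and $e>0$. A local factor on $\TT_-\sqcup\TT_0$ is defined as before, with the condition that each $X_\beta$ vanish on $\TT_e$ for $e\ll0$. A local factor on $\TT_+$ has constant term $1$.

Write $f\sim cx^e$ if the class $f$ has a representative $cx^e+O(x^{e-1})$ at infinity, and put $d(e)=e-1-\lfloor e/p\rfloor$. The analogue of \eqref{eq:C} is
\[
C(X)(c)=\sum_{\substack{f \bmod \wp\\ f\sim c}}\prod_vX(f_v)\quad\text{on }\TT_0,
\qquad
C(X)(ct^e)=\frac1{p\,q^{d(e)}}\sum_{\substack{f\bmod\wp\\ f\sim cx^e}}\prod_vX(f_v)\quad\text{on }\TT_+ ,
\]
where $f$ is a rational function and $f_v$ is its type at $v$. This series has no compositional inverse, since its linear part sees only the total mass of $X$ on the ramified types. To correct it we sum over the inseparable covers $y^p=f(x)$. For a local factor $F$ on $\TT_+$, set
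\[
I(X,F)(ct^e)=q^{-d(e)}\sum_{\substack{f\in k'(x)/k'(x^p)\\ f\sim cx^e}}\ \prod_{[f]_v\in\TT_-}X([f]_v)\prod_{[f]_v\in\TT_+}F([f]_v)\qquad\text{on }\TT_-\sqcup\TT_+,
\]
where $[f]_v$ is the inseparable type at $v$. By Lemma \ref{tri}, exactly one series $F=F(X)$ satisfies $I(X,F)=C(X)$ on $\TT_+$. Define
\[
\tC(X)=C(X)\ \text{ on }\TT_0,\qquad \tC(X)=I(X,F(X))\ \text{ on }\TT_- .
\]
Thus $\tC$ is computed from point counts alone, and duality plays no part in its definition.

\begin{thmB} --- Let $G=\mathbb Z/p$, where $p$ is the characteristic of $k$. For every local factor $X$, the series $\tC(X)$ and $F(X)$ are local factors, and
\[
\tC\big(\tC(X)^\vee\big)^\vee=X .
\]
Moreover, $F(X)=C(\tC(X)^\vee)^\vee$ on $\TT_+$.
\end{thmB}

Together the two theorems treat every group of prime order over every finite field. In Section \ref{s4} we deduce that the local-to-global and dominance axioms have a unique solution for any initial data. This gives multiple Dirichlet series for all moments of Artin L-functions in tame families. For even $q$ it gives, for every $r$, a series
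\begin{equation}\label{eq:Z2}
\sum_{\mathcal O}L(t_1,\chi_{\mathcal O})\cdots L(t_r,\chi_{\mathcal O})\,P_{\mathcal O}(t_1,\dots,t_r)\,u^{\frac12\deg\operatorname{disc}\mathcal O}
\end{equation}
over the quadratic $k[x]$-orders that are generically \'etale and split at infinity. Here $P_{\mathcal O}$ is a polynomial with a functional equation in each $t_i$, and $P_{\mathcal O}=1$ for maximal orders.

The idea of deriving a local-to-global principle from Verdier duality, factorization and a contracting $\Gm$-action is Sawin's \cite{Sa}. We apply it to arbitrary virtual local factors. Over $\mathbb C$, factorizable sheaves go back to \cite{BFS}, and are studied for non-abelian monodromy in \cite{KS,Ma}; Theorem A is an arithmetic counterpart of that theory. At a wildly ramified point the transversal slice is not contracted by any scaling that preserves the covers. We overcome this by degenerating $\mathbb Z/p$ to $\alpha_p$ and applying duality to the nearby cycles. The degeneration itself is familiar from work on wild Hurwitz spaces \cite{Mau,Da,Hi}.

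We do not treat groups of composite order divisible by $p$. Our multiple Dirichlet series are formal power series, and we prove neither their convergence nor a functional equation of \eqref{eq:Z2} in $u$.

Section \ref{s2} contains two lemmas on $\Gm$-actions. Theorems A and B are proved in Section \ref{s3}, and the multiple Dirichlet series are constructed in Section \ref{s4}. In Section \ref{s5} we compute the first correction polynomials in characteristic two in terms of Hecke eigenvalues at $2$.

\section{Preliminaries}\label{s2}

Fix a prime $\ell\ne p$ and an isomorphism $\Ql\cong\mathbb C$. For a scheme or Deligne--Mumford stack $S$ of finite type over $k$, let $K(S)$ be the Grothendieck group of mixed $\Ql$-sheaves \cite{De2}. We identify its elements with their trace functions on the sets $S(k')$ \cite[1.1.2]{La}. Inside such a function, $q$ stands for $|k'|$. To prove an identity at a $k'$-point, we replace $k$ by $k'$ without comment.

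For smooth $S$ put $DP=R\mathscr Hom(P,\Ql)$. This is Verdier duality up to a twist and an even shift, so it is an involution of $K(S)$. If $S$ is \'etale over $k$ we write $\phi^\vee$ for $D\phi$. If the value of $\phi$ at a point, taken over the extension of degree $n$, is $\sum c_j\alpha_j^n$, then that of $\phi^\vee$ is $\sum c_j\alpha_j^{-n}$.

Let $\epsilon$ be the coordinate on $\Gm$. Choose a lift $\sigma$ of the geometric Frobenius to the Galois group of $k((\epsilon))$ which fixes a compatible system of roots $\epsilon^{1/n}$, $p\nmid n$. The nearby cycles at $\epsilon=0$, with Frobenius acting through $\sigma$, define a map $\Psi:K(S\times\Gm)\to K(S)$. We use the following standard facts.

(F1) $D$ and $\Psi$ commute with smooth pullback and with each other \cite[4.2]{Il}.

(F2) $D$ and $\Psi$ commute with external tensor products, taken over $\Gm$ in the case of $\Psi$ \cite[4.7]{Il}. The isomorphisms are canonical, so this remains true if Frobenius permutes the factors. The trace of Frobenius on such a product is the product, over the orbits, of the trace of the appropriate power of Frobenius on one factor; compare \cite[\S2]{Sa}.

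(F3) Suppose a connected algebraic group acts on $S$, and $\phi\in K(S)$ is invariant under its $k'$-points for all $k'$. Then $\phi$ is an integral combination of equivariant perverse sheaves. Indeed, pullback by the action and pullback by the projection both take distinct simple perverse sheaves to distinct simple ones, up to shift \cite[4.2.5--6]{BBD}. Restriction to the unit section then shows that they agree on each constituent of $\phi$.

(F4) Let $\Gm$ act linearly on $A=A^+\times A^-$, with positive weights on $A^+$ and negative weights on $A^-$, and let $P$ be an equivariant complex. The stalk at $0$ of the $!$-restriction of $P$ to $A^+$ is isomorphic to the costalk at $0$ of $P|_{A^-}$. If $A^-=0$, then $P_0\cong R\Gamma(A_{\bar k},P)$. See \cite{Br}.

In the next two lemmas $V$ is an affine space on which $\Gm$ acts linearly with positive weights, and $\EE\phi\in K(\operatorname{Spec}k)$ is the average of $\phi$ over $V(k')$.

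\begin{lemma}\label{contr} --- If $\phi\in K(V)$ is invariant, then $(D\phi)(0)=(\EE\phi)^\vee$.
\end{lemma}

\begin{proof}
For any complex $P$ on $V$, Verdier duality shows that the trace on $R\Gamma(V_{\bar k},DP)$ is $(\EE P)^\vee$. Now apply (F3) and (F4).
\end{proof}

The case $w<0$ of the next lemma is a weighted form of a property of Verdier's specialization \cite{Ve}.

\begin{lemma}\label{near} --- Let $\Gm$ act on $\epsilon$ with a weight $w$ prime to $p$, and let $\phi\in K(V\times\Gm)$ be invariant. Then
\[
(\Psi\phi)(0)=\begin{cases}\phi(0,1)&\text{if }w<0,\\ \big(\EE\,(D\phi)(\cdot,1)\big)^\vee&\text{if }w>0.\end{cases}
\]
\end{lemma}

\begin{proof}
By (F3) we may take $\phi$ to be the function of an equivariant complex $P$. Put $P_1=P|_{V\times1}$.

We first show that inertia acts tamely on $(\Psi P)_0$. By equivariance, the homotheties of $\epsilon$ permute the finitely many isomorphism classes of its irreducible constituents. They fix each class, since $\bar k^\times$ is divisible. For every $n$ prime to $p$, a constituent is therefore invariant under $\mu_n$, and so descends to $\bar k((\epsilon^n))$. Its Swan conductor is divisible by all such $n$, hence is zero.

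Choose $n$ prime to $p$ and divisible by $w$ such that the inertia group $I_n$ of $k((\eta))$, $\eta^n=\epsilon$, acts unipotently on $(\Psi P)_0$. Let $P'$ be the pullback of $P$ to the coordinate $\eta$, and let $j:V\times\Gm\to V\times\mathbb A^1$ be the inclusion. Then
\[
(Rj_*P')_{(0,0)}=R\Gamma(I_n,(\Psi P)_0),
\]
and this has trace $(1-q)(\Psi\phi)(0)$.

After an isogeny of $\Gm$ the action lifts, with weight $\pm1$ on $\eta$. It identifies $P'$ with $P_1\boxtimes\Ql$. If $w>0$, then (F4) shows that the stalk above is $R\Gamma(V_{\bar k},P_1)\otimes R\Gamma(\mathbb G_{m,\bar k},\Ql)$. Its trace is $(1-q)(\EE\,DP_1)^\vee$, and $DP_1=(DP)|_{V\times1}$.

Let $w<0$. The $!$-restriction of $Rj_*P'$ to $V\times0$ is zero. By (F4), its restriction to $0\times\mathbb A^1$ has zero costalk at the origin, so it is the direct image of a constant complex on $0\times\Gm$. The trace on the stalk is then $(1-q)\phi(0,1)$.
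\end{proof}

For $\beta\in\mathbb N^s$, let $V_\beta$ be the affine space of tuples $\mm=(m_1,\dots,m_s)$ of monic polynomials of degrees $\beta_i$. It has dimension $|\beta|=\sum\beta_i$ and origin $x^\beta=(x^{\beta_i})_i$. We write $v(\mm)\in\mathbb N^s$ for the vector of valuations at $v$. A subscript $\beta$ always denotes the coefficient of $T^\beta$. The operators $C$, $I$ and $\tC$ commute with complex conjugation and with the rescalings $t_i\mapsto q^{n_i}t_i$.

\section{The main theorems}\label{s3}

\subsection{The tame case}\label{s31}

Put $N=|G|$. The types are the points of the \'etale stack $\TT=\operatorname{Hom}(B\mu_N,BG)$, and the coefficients of a local factor lie in $K(\TT)$. For a type $\tau$ and a finite set $J$, let $H_J(\tau)$ be the Hurwitz scheme parametrizing distinct points $(z_j)_{j\in J}$ of $\mathbb A^1$, a $G$-torsor $E$ on their complement, and an isomorphism $E_\infty\cong\tau$. It is finite \'etale over the configuration space. The type at $z_j$ defines a map $\mathrm{ev}_j:H_J(\tau)\to\TT$.

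\begin{lemma}\label{patch} --- Let $z\in\mathbb A^J(\bar k)$ have distinct coordinates $\theta_1,\dots,\theta_h$, and put $J_i=\{j:z_j=\theta_i\}$. Let $B$ be the strict henselization of $\mathbb A^J$ at $z$, and $U\subset B$ the complement of the diagonals. Over $U$ there is a canonical isomorphism
\[
H_J(\tau)\cong\coprod_{E}\ \prod_{i=1}^hH_{J_i}(E_{\theta_i}),
\]
compatible with the maps $\mathrm{ev}_j$. Here $E$ runs over the torsors on $\mathbb A^1_{\bar k}\setminus\{\theta_1,\dots,\theta_h\}$ with an isomorphism $E_\infty\cong\tau$.
\end{lemma}

\begin{proof}
Pull back the Fulton--MacPherson space \cite{FM} to $B$, and let $\mathscr B$ be the stack of $N$-th roots of its boundary divisors. It is proper over $B$ and contains $U$. It carries a twisted curve $\mathscr C$ \cite{Ol}, whose fibres consist of $\mathbb P^1$ with trees of lines attached, with stabilizer $\mu_N$ at the nodes, at the $z_j$ and at $\infty$. The points indexed by $J_i$ give in the same way a twisted curve $\mathscr C_i$, which coincides with $\mathscr C$ over a neighbourhood of $\theta_i\in\mathbb P^1$.

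The $G$-torsors on the fibres of $\mathscr C$, identified with $\tau$ at $\infty$, form a finite \'etale cover of $\mathscr B$ extending $H_J(\tau)$. This is the theory of admissible covers \cite[\S3]{ACV}: torsors deform uniquely with the curve, and they specialize because $N$ is invertible and kills every local monodromy. The same holds for each $\mathscr C_i$. Thus both sides extend to finite \'etale covers of $\mathscr B$.

Over the reduced closed fibre $\mathscr B_0$ of $\mathscr B\to B$, the curve $\mathscr C$ is the constant line with $\mu_N$-points at $\theta_1,\dots,\theta_h,\infty$, with a family of trees $\mathscr E_i$ attached at $\theta_i$. (Nothing is attached if $|J_i|=1$.) The curve $\mathscr C_i$ is the constant line with $\mu_N$-points at $\theta_i$ and $\infty$, with the same $\mathscr E_i$ attached. A torsor on this last line is the same thing as a type. So over $\mathscr B_0$ both covers classify a torsor $E$ on the first line together with, for each $i$, a torsor on $\mathscr E_i$ identified with $E_{\theta_i}$ at the node.

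By proper base change over the henselian scheme $B$, this isomorphism of covers lifts uniquely to $\mathscr B$. For the same reason, the identifications of the universal torsors along the marked gerbes lift uniquely. This gives the compatibility with the maps $\mathrm{ev}_j$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Define a function on $V_\beta$ by
\[
\phi^X_\tau(\mm)=\sum_{(E,\;E_\infty\cong\,\tau)}\ \prod_vX_{v(\mm)}(E_v).
\]
Only torsors unramified away from $\mm$ and $\infty$ contribute. Represent each $X_\gamma$ by a direct sum $P_\gamma$ of shifted sheaves on $\TT$. Then $\phi^X_\tau$ is the trace function of
\begin{equation}\label{eq:sheaf}
\mathscr P_{\beta,\tau}=\bigoplus_n\Big(\bigoplus_{\substack{\gamma_1+\dots+\gamma_n=\beta\\ \gamma_j\ne0}}\nu_{\gamma\,!}\bigotimes_{j=1}^n\mathrm{ev}_j^*P_{\gamma_j}\Big)^{\mathbb S_n},
\end{equation}
where $\nu_\gamma:H_{\{1,\dots,n\}}(\tau)\to V_\beta$ sends a point to $\prod_j(x-z_j)^{\gamma_j}$. This construction can be made over the stack $\TT$ of all $\tau$, so $C_\beta(X)\in K(\TT)$. A tame torsor on $\mathbb A^1$ is constant, so $C(X)$ has the constant term of a local factor. We have
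\[
\phi^X_\tau(x^\beta)=X_\beta(\tau),\qquad \EE\phi^X_\tau=q^{-|\beta|}C_\beta(X)(\tau).
\]
The function $\phi^X_\tau$ is invariant under translations and under $x\mapsto\lambda^Nx$. By Lemma \ref{contr},
\begin{equation}\label{eq:star}
X^*_\beta(\tau):=(D\phi^X_\tau)(x^\beta)=q^{|\beta|}\,C_\beta(X)^\vee(\tau).
\end{equation}

Let $\mm\in V_\beta(k)$ have roots $\theta_i$ with multiplicities $\beta^{(i)}\in\mathbb N^s$. The multiplication map $\prod_iV_{\beta^{(i)}}\to V_\beta$ is \'etale at $((x-\theta_i)^{\beta^{(i)}})_i$. Each $\nu_\gamma$ factors through a finite map $\mathbb A^n\to V_\beta$, so Lemma \ref{patch} gives
\[
\mathscr P_{\beta,\tau}\cong\bigoplus_E\ \boxtimes_i\,\mathscr P_{\beta^{(i)},E_{\theta_i}}
\]
on the strict henselization at $\mm$. The isomorphism is canonical, hence compatible with Frobenius. Applying $D$ and (F2), and taking traces, we obtain $D\phi^X_\tau=\phi^{X^*}_\tau$.

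Since $D^2=1$, it follows that $X^{**}=X$. By \eqref{eq:star} and the compatibility of $C$ with rescaling, $X^{**}=C(C(X)^\vee)^\vee$.
\end{proof}

\begin{remark}
To recover \eqref{eq:DP}, take $G=\{\pm1\}$. As in \cite{DP}, put $E(T)=\prod_{i\le r}(1-t_i)^{-1}$ and $\tilde E(T)=E(T)E(qT)$. Let $\Lambda(\mathsf x,\mathsf y,\mathsf z)$ be the local factor with values
\[
\mathsf x,\qquad E(-T)\big(1+\mathsf y/\tilde E(-T)\big),\qquad E(T)\big(1+\mathsf z/\tilde E(T)\big)
\]
on the ramified, inert and split types. Define $\Lambda'$ in the same way with $E(\pm qT)$ in place of the first factors $E(\pm T)$. Multiplying out the Euler products gives $C\circ\Lambda=\Lambda'\circ C(\,\cdot\,,T,q)$, where the last operator is that of \cite[\S7.2]{DP}. The operation $q\to1/q$ of \cite{DP} inverts Frobenius eigenvalues \cite[\S9.2]{DP}. Hence the operator $X\mapsto C(X^\vee)^\vee$, composed with $\Lambda'$, equals $\Lambda\circ C(\,\cdot\,,qT,1/q)$. Now take $\mathsf x,\mathsf y,\mathsf z$ to be sums of many new variables, so that their power sums are algebraically independent up to any given degree. Theorem A then gives \eqref{eq:DP}.
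\end{remark}

\subsection{The wild case}

As stacks, $\TT_0=[\mathbb A^1/\mathbb G_a]=B\mathbb F_p$, with $\mathbb G_a$ acting through $\wp$, and $\TT_e=[\Gm/\Gm]=B\mu_{|e|}$. Put $h=1$ on $\TT_0$, and $h=1-d(e)$ on $\TT_e$ for $e\neq0$. We say that $(\gamma,e')$ {\it precedes} $(\beta,e)$ if $\gamma<\beta$ in the product order, or if $\gamma=\beta$ and $e'<e$.

\begin{lemma}\label{tri} --- Let $\beta\ne0$.

{\rm(a)} On $\TT_e$ with $e>0$, the difference $I_\beta(X,F)-q^hF_\beta$ involves only the $X_\gamma$ with $\gamma\le\beta$ and the preceding coefficients of $F$. Hence $F(X)$ is well defined as a series of functions.

{\rm(b)} On $\TT_e$ with $e\le0$, the difference $\tC_\beta(X)-q^hX_\beta$ involves only the preceding coefficients of $X$.
\end{lemma}

\begin{proof}
A coefficient of index $\beta$ can occur only at a single rational place $z$. All other places then contribute their constant terms, so $f$ has a representative with no finite pole other than $z$.

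In (a), $F_\beta$ occurs only when $f$ is a polynomial of degree $e$. Its inseparable type at $z$ has exponent at most $e$, with equality only for $f=c(x-z)^e$. In (b) with $e<0$, the class $f$ is $c(x-z)^e$ plus more negative powers of $x-z$. For $e=0$ it is the constant $c$, or it is ramified at $z$. In each case there are $q$ choices of $z$.
\end{proof}

To prove Theorem B we may truncate $X$. We may therefore fix $N\ge1$ and consider only local factors such that
\begin{equation}\label{eq:bound}
X_\gamma=0\ \text{ on }\TT_e\ \text{ whenever }e<-pN|\gamma|.
\end{equation}
For $\mm\in V_\beta$ put $a=(m_1\cdots m_s)^N$ and $n=\deg a=N|\beta|$. Let $J_\beta$ be the vector bundle over $V_\beta$ with fibre $k[x]/(a^{p+1})$. On $J_\beta\times\Gm$ define
\[
\phi^X(\mm,b,\epsilon)=\prod_{v\mid a}X_{v(\mm)}(f_v),\qquad f=\frac b{(\epsilon a)^p}.
\]
The underlying cover is $y^p-(\epsilon a)^{p-1}y=b$, which becomes inseparable at $\epsilon=0$.

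The function $\phi^X$ lies in $K(J_\beta\times\Gm)$. Indeed, an element of $t^{-pn}k'[[t]]/tk'[[t]]$ is uniquely of the form $\wp(g)+f_1+c$, where $g$ and $f_1$ have only negative exponents, those of $f_1$ are prime to $p$, and $c\in k'$. The map $(g,f_1,c)\mapsto\wp(g)+f_1+c$ is a bijective morphism of affine spaces, and the type is read off from $(f_1,c)$. So each factor of $\phi^X$ is a trace function, and their product is one by the construction \eqref{eq:sheaf}.

The function $\phi^X$ is invariant under the following three operations.

(S1) For a polynomial $g$, replace $b$ by $b+g^p-(\epsilon a)^{p-1}g$. This is an automorphism of $J_\beta\times\mathbb A^1$ over $\mathbb A^1$.

(S2) Replace $(b,\epsilon)$ by $(\lambda^pb,\lambda\epsilon)$.

(S3) Change the coordinate, as follows. Let $\Gamma$ be the space of polynomials $\varphi$ of degree at most $(p+1)n$. Let $\tilde m_i$ be the monic polynomial whose roots are the images under $\varphi$ of those of $m_i$. Then $\tilde a(\varphi(x))=a(x)w(x)$ for a polynomial $w$. Consider the open subset of $\Gamma\times J_\beta$ where $w$ is prime to $a$, that is, where $\varphi$ is injective and unramified on the roots of $a$. There, substitution of $\varphi$ is an isomorphism $k[x]/(\tilde a^{p+1})\to k[x]/(a^{p+1})$. Define $\tilde b$ by $\tilde b(\varphi)\equiv w^pb$, and put
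\[
\alpha(\varphi;\mm,b)=(\tilde\mm,\tilde b).
\]
Then $\tilde f\circ\varphi$ and $f$ have the same types at the roots of $a$. For fixed $\varphi$ the map $\alpha(\varphi;\cdot)$ is \'etale, since $\varphi$ identifies the formal neighbourhoods of the roots of $a$ and of $\tilde a$.

By (F1), $D\phi^X$ is invariant under (S1)--(S3). Likewise $\Psi\phi^X$ is invariant under $b\mapsto b+g^p$ and under (S3).

\begin{proposition}\label{mult} --- There are local factors $X^*$ on $\TT_-\sqcup\TT_0$ and $W$ on $\TT_-\sqcup\TT_+$, both satisfying \eqref{eq:bound}, such that
\[
D\phi^X=\phi^{X^*},\qquad (\Psi\phi^X)(\mm,b)=\prod_{v\mid a}W_{v(\mm)}\big([b/a^p]_v\big)
\]
for every polynomial $b$ which is not a $p$-th power. Here the constant term of $W$ is the characteristic function of $\TT_+$. In particular, $X^{**}=X$.
\end{proposition}

\begin{proof}
Consider first the fibre over $\mm=x^\beta$. By (S2) and (S1) we can arrange that $\epsilon=1$, and that $f$ is a constant $c$ or has leading term $cx^e$ with $e<0$ and $p\nmid e$. In the second case $f=c\varphi^e$ for a uniformizer $\varphi$, and (S3) reduces $f$ to $cx^e$. So the value of $D\phi^X$ depends only on the type of $f$. The same argument at $\epsilon=0$ shows that the value of $\Psi\phi^X$ depends only on the inseparable type of $b/x^{pn}$.

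For $\beta\ne0$ and $e>-pn$, put
\[
X^*_\beta(ct^e)=(D\phi^X)(x^\beta,cx^{pn+e},1),\qquad W_\beta(ct^e)=(\Psi\phi^X)(x^\beta,cx^{pn+e}),
\]
and let both be zero for $e<-pn$. These are invariant trace functions of $c$, so they lie in $K(\TT_e)$ by (F3).

If $\mm=\prod_i\mm^{(i)}$ with the $a^{(i)}$ pairwise coprime, then $b\mapsto\big(b\,(a^{(i)}/a)^p\big)_i$ identifies the fibre of $J_\beta$ with the product of the fibres over the $\mm^{(i)}$. Thus any rational point of $J_\beta$ has an \'etale neighbourhood which is open in a product of spaces $J_\gamma$, indexed by the roots of $\mm$ and permuted by Frobenius. On it, $\phi^X$ is the external product over $\Gm$ of the functions $\phi^X$ of the factors. Apply (F2); for $D$, first use (S2) to reduce to $\epsilon=1$. Translating each root to the origin gives both formulas.
\end{proof}

It remains to compute $X^*$ and $W$. Fix $\beta\ne0$ and a symbol $ct^e$ with $B:=pn+e>0$. Let $S$ be the affine space of pairs $(\mm,b)$ with $\mm\in V_\beta$ and $b=cx^B+(\text{terms of lower degree})$. Its origin is $o=(x^\beta,cx^B)$. Let $\rho$ denote the natural map $S\to J_\beta$, and also its product with $\Gm$.

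\begin{lemma}\label{slice} --- If $e\ne0$, then $D\rho^*\phi^X=\rho^*D\phi^X$ and $\Psi\rho^*\phi^X=\rho^*\Psi\phi^X$. If $e=0$, the first identity holds for the pullbacks to $S\times1$.
\end{lemma}

\begin{proof}
Let $e\neq0$. We claim that $\tilde\rho(\varphi,s)=\alpha(\varphi;\rho(s))$ is smooth along $\varphi=x$. Its composite with $J_\beta\to V_\beta$ is a submersion, so it suffices to obtain the vertical tangent vectors. Take $\varphi=x+\eta\xi$ with $\eta^2=0$, replace $b$ by $b+\eta\dot b$, and deform $\mm$ so that $\tilde\mm$ stays constant. Since $w\equiv1\bmod\eta$, we have $w^p=1$. Hence
\[
\tilde b=b+\eta\,(\dot b-\xi\,b').
\]
Here $\dot b$ is any polynomial of degree less than $B$, and $b'$ has degree exactly $B-1$ because $p\nmid B$. So every vertical vector is obtained, which proves the claim.

The functions $\phi^X$, $D\phi^X$ and $\Psi\phi^X$ are invariant under (S3). Their pullbacks by $\tilde\rho$ are therefore the pullbacks, by the projection to $S$, of their pullbacks by $\rho$. Apply (F1) to $\tilde\rho$ and to the projection, and restrict to $\varphi=x$.

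For $e=0$, restriction to $\epsilon=1$ commutes with $D$ by (S2). Now argue in the same way with (S1) in place of (S3). The vertical vectors obtained are $\dot b-a^{p-1}\dot g$, with $\deg\dot b<pn$ and $\dot g$ arbitrary, and these exhaust the fibre.
\end{proof}

\begin{lemma}\label{count} --- Put $A=1+(p-1)N$, and write $I(W)=I(W|_{\TT_-},W|_{\TT_+})$. Then
\[
\EE\,(\rho^*\phi^X)(\cdot,1)=q^{-A|\beta|}C_\beta(X)(ct^e)\quad(e\ge0),\qquad
\EE\,\rho^*\Psi\phi^X=q^{-A|\beta|}I_\beta(W)(ct^e)\quad(e\ne0).
\]
If $e<-pn$, then $I_\beta(W)$ vanishes on $\TT_e$.
\end{lemma}

\begin{proof}
Expand the Euler products as sums over $\mm\in V_\beta(k)$. By \eqref{eq:bound}, a class $f\sim cx^e$ contributes to the term of $\mm$ only if its exponent at every $v$ is at least $-p\,v(a)$. Such a class has a representative $b/a^p$ with $(\mm,b)\in S$. Modulo $\wp$ this follows from partial fractions. Modulo $p$-th powers it holds because the derivative of $a^pf$ is a polynomial of degree $B-1$; this also shows that no class contributes when $B<0$.

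Two representatives differ by $\wp(g/a)$, respectively $(g/a)^p$, for a polynomial $g$. If $e\ne0$, the condition on $g$ is $\deg g\le n+\lfloor e/p\rfloor$. So each class modulo $p$-th powers has $q^{n+\lfloor e/p\rfloor+1}$ representatives. For $e>0$ each class modulo $\wp$ has $1/p$ times as many, since $\wp(g/a)=0$ exactly when $g\in\mathbb F_p\,a$. For $e=0$ each class has $q^n$ representatives. Dividing by $|S(k)|=q^{|\beta|+pn+e}$ gives the formulas.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $Y_\beta=q^{-A|\beta|}X^*_\beta$. Let $\lambda\in\Gm$ act on $S\times\Gm$ by
\[
m_i(x)\mapsto\lambda^{p\beta_i}m_i(x/\lambda^p),\qquad b(x)\mapsto\lambda^{pB}b(x/\lambda^p),\qquad\epsilon\mapsto\lambda^e\epsilon .
\]
The weights on $S$ are positive. The action replaces $f(x)$ by $f(x/\lambda^p)$, so it preserves $\rho^*\phi^X$.

If $e=0$, the action preserves $S\times1$. Lemmas \ref{contr}, \ref{slice} and \ref{count} then give
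\begin{equation}\label{eq:zero}
Y^\vee=C(X)\quad\text{on }\TT_0 .
\end{equation}
If $e\neq0$, Lemma \ref{near} applies to $\rho^*\phi^X$ with $w=e$. Since $D\phi^X=\phi^{X^*}$ and $q^{-A|\beta|}C_\beta(X^*)=C_\beta(Y)$, it gives
\begin{equation}\label{eq:W}
W=X\quad\text{on }\TT_-,\qquad W=C(Y)^\vee\quad\text{on }\TT_+ .
\end{equation}
Apply the same lemma to $\rho^*\phi^{X^*}=D\rho^*\phi^X$. Since $X^{**}=X$, we get
\[
(\Psi D\rho^*\phi^X)(o)=\begin{cases}q^{A|\beta|}\,Y_\beta(ct^e)&\text{if }e<0,\\ q^{A|\beta|}\,C_\beta(X)^\vee(ct^e)&\text{if }e>0.\end{cases}
\]

We compute this value in a second way. By (F1) and Lemma \ref{slice}, it equals $(D\rho^*\Psi\phi^X)(o)$. Only finitely many exponents occur in the inseparable types of the functions $b/a^p$ with $(\mm,b)\in S$; let $L$ be a common multiple of them. The action of $\lambda^L$ on $S$ changes none of these types, so by Proposition \ref{mult} it preserves $\rho^*\Psi\phi^X$. Lemmas \ref{contr} and \ref{count} show that the value is $q^{A|\beta|}I_\beta(W)^\vee(ct^e)$. Comparing the two computations,
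\begin{equation}\label{eq:IW}
I(W)=Y^\vee\quad\text{on }\TT_-,\qquad I(W)=C(X)\quad\text{on }\TT_+ .
\end{equation}
(For $e<-pn$, the coefficients of $T^\beta$ on both sides vanish.)

By \eqref{eq:W}, the second identity in \eqref{eq:IW}, and Lemma \ref{tri}(a), the restriction of $W$ to $\TT_+$ is $F(X)$. Then \eqref{eq:zero} and the first identity in \eqref{eq:IW} say that $\tC(X)=Y^\vee$. So $\tC(X)$ and $F(X)$ are local factors, and \eqref{eq:W} is the asserted formula for $F(X)$. Finally, we have shown that $X^*_\beta=q^{A|\beta|}\tC_\beta(X)^\vee$. Since $\tC$ commutes with rescaling, $X=X^{**}=\tC(\tC(X)^\vee)^\vee$.
\end{proof}

\section{Constructing the multiple Dirichlet series}\label{s4}

We treat the two cases together. In the tame case put $\tC=C$ and $h=1$, and omit the index $e$. Lemma \ref{tri}(b) still holds, because a torsor on $\mathbb A^1\setminus\{z\}$ is determined by its type at infinity, and has the same type at $z$.

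A trace function on a space of types is a sum $\phi=\sum\phi_i$ of parts pure of weight $i$. Put
\[
\phi^\dagger=\overline{\phi^\vee}=\sum_i q^{-i}\phi_i .
\]
Since $\tC$ commutes with complex conjugation, Theorems A and B hold with $\dagger$ in place of $\vee$. Fix positive integers $n_1,\dots,n_s$, and put $\|\beta\|=\sum n_i\beta_i$.

\begin{thm}\label{exist} --- For each $\beta\ne0$, let $S_\beta$ be a trace function on types which is pure of weight $\|\beta\|-h$ and, in the wild case, zero for $e\ll0$. There is a unique local factor $X$ such that, for all $\beta\neq0$:

{\rm(i) (Local-to-global)} $\tC_\beta(X)=q^{\|\beta\|}X_\beta^\dagger$;

{\rm(ii) (Dominance)} all weights of $X_\beta-S_\beta$ are less than $\|\beta\|-h$.
\end{thm}

\begin{proof}
Put $\Theta(X)_\beta=q^{\|\beta\|}\tC_\beta(X)^\dagger$. By Theorems A and B, $\Theta$ is an involution, and (i) says that $\Theta(X)=X$. With $w=\|\beta\|-h$, Lemma \ref{tri}(b) gives
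\[
\Theta(X)_\beta=q^wX_\beta^\dagger+R\quad\text{on }\TT_e,
\]
where $R$ depends only on the preceding coefficients of $X$.

We argue by induction on $\beta$ and then on $e$. The second induction starts because $X_\beta$ and $\Theta(X)_\beta$ vanish for $e\ll0$. Suppose that the preceding coefficients of $X$ and $\Theta(X)$ agree. Then the two series have the same $R$, and $\Theta^2=1$ gives $q^wR^\dagger=-R$.

The map $\phi\mapsto q^w\phi^\dagger$ exchanges the weights $i$ and $2w-i$, and is the identity in weight $w$. Hence $R$ has no part of weight $w$. It follows that $X_\beta-q^wX_\beta^\dagger=R$ has exactly one solution satisfying (ii), namely $S_\beta$ plus the part of $R$ of weight less than $w$.
\end{proof}

The multiple Dirichlet series is $C(X)$. Below we write $S_{t_i}$ for the datum attached to the monomial $t_i$, and all data not mentioned are zero.

\begin{exmp}
Let $G$ be tame, let $\varrho_1,\dots,\varrho_r$ be representations of $G$, and let $\mathfrak c$ be a union of ramified components of $\TT$. Take $s=r+1$ and all $n_i=1$. For $i\le r$ let $S_{t_i}$ be $\operatorname{Tr}\varrho_i(\mathrm{Fr})$ on unramified types and zero elsewhere, and let $S_{t_{r+1}}=1_{\mathfrak c}$. Let $L_\tau(T)$ be the product of the local Artin factors of $\varrho_1,\dots,\varrho_r$ at $\tau$, in the variables $t_1,\dots,t_r$. Then
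\[
X(\tau)\equiv L_\tau(T)\big(1_{\rm unr}(\tau)+t_{r+1}1_{\mathfrak c}(\tau)\big)\pmod{t_{r+1}^2}.
\]
Indeed, the right side is pure of weight zero, so it satisfies (ii). It satisfies (i) because a torsor with at most one finite branch point, and with type $\tau$ at infinity, has $L_\tau(qT)$ as the product of its L-functions over $\mathbb A^1$. So the square-free part of $C(X)$ is the generating series of $\prod_iL(t_i,\varrho_i,E)$ over the covers $E$ with finite ramification in $\mathfrak c$. For $G=\{\pm1\}$ one obtains the series of \cite{DP}. For $G=\mu_n^s$ and initial data of rank one, the axioms take the form of those in \cite{Sa}.
\end{exmp}

Now let $p=2$, so that $d(e)=(e-1)/2$. Put $j=0$ on $\TT_0$ and $j=-d(e)$ on $\TT_-$. Then $2j$ is the discriminant exponent, and $h=1+j$. Let $\chi$ be $1$, $-1$ and $0$ on the split, inert and ramified types. Use the variables $T=(t_1,\dots,t_r)$ and $u$, with $\|(\kappa,n)\|=|\kappa|+2n$ for the monomial $T^\kappa u^n$. Let $X$ be the solution of Theorem \ref{exist} for
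\[
S_{t_i}=\chi,\qquad S_u=1_{\TT_{-1}} .
\]
Write
\[
X(\tau)=\prod_{i=1}^r(1-\chi(\tau)t_i)^{-1}\sum_{n\ge0}P_{n,\tau}(T)\,u^n .
\]
Call a polynomial $P(T)$ {\it reciprocal of genus} $\delta$ if, for each $i$, it equals $(qt_i^2)^\delta P(\dots,1/qt_i,\dots)$.

\begin{proposition}\label{recip} --- We have $P_{n,\tau}=0$ for $n<j$. For $n\ge j$, $P_{n,\tau}$ is a polynomial with constant term $1$, reciprocal of genus $n-j$.
\end{proposition}

A local quadratic algebra has exactly one order of each discriminant exponent $2n\ge2j$. The proposition therefore shows that the value of $C(X)$ at the split type has the form \eqref{eq:Z2}.

\begin{proof}
The classes $f\sim cx^e$ modulo squares correspond to the derivatives $f'=c(g/a)^2$, with $g$ and $a$ coprime and monic and $\deg g-\deg a=d(e)$. In particular, their local exponents satisfy
\begin{equation}\label{eq:deg}
\sum_vd(e_v)\deg v=d(e).
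\end{equation}
So the sum of $j\deg v$ over the poles of $f$ is at least $-d(e)$. The induction in Theorem \ref{exist} then gives $P_{n,\tau}=0$ for $n<j$. As in the example, $P_{0,\tau}=1$ on $\TT_0$.

Put $T=0$, and try $X=u^j/(1-u)$ and $F=1/(1-u)$. For monic $a$ of degree $n$ there are $q^n$ polar parts modulo $\wp$ with discriminant dividing $a^2$, so $C(X)=\sum_n q^{2n}u^n$. Counting all monic pairs $(g,a)$ gives $I(X,F)=\sum_{n\ge\max(0,-d(e))}q^{2n}u^n$. Thus (i) and (ii) hold, and by uniqueness $P_{n,\tau}(0)=1$ for $n\ge j$.

For reciprocity we use induction on $n$ and then on $e$. In the rest of the paper, a subscript $n$ on $C$ or $F$ denotes the coefficient of $u^n$. Put $P^\sharp(T)=P^\dagger(qT)$; this operation preserves reciprocity. By (i) and the last assertion of Theorem B,
\begin{equation}\label{eq:F}
F_n=q^{2n}\,C_n(X)^\sharp\quad\text{on }\TT_+ .
\end{equation}
If $f\sim cx^e$ with $e>0$, and its finite discriminant has degree $2j_f$, then $L(t,\chi_f)$ is reciprocal of genus $j_f+d(e)$. So $F_n$ is reciprocal of genus $n+d(e)$ once the proposition is known up to $n$. In particular, $F_0=1$ on $\TT_1$.

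After division by $\prod_i(1-\chi qt_i)^{-1}$, axiom (i) takes the form
\begin{equation}\label{eq:rec}
q^{2n}P_{n,\tau}^\sharp-q^hP_{n,\tau}=R,
\end{equation}
where $R$ involves only earlier polynomials $P$ and the $F_{n'}$ with $n'<n$. On $\TT_-$, the induction hypothesis and \eqref{eq:deg} show that $R$ is reciprocal of genus $n-j$. The same holds on $\TT_0$. There the L-function of a constant $f$ has been divided out, and for any other $f$ the polynomial $(1-\chi qt)L(t,\chi_f)$ is reciprocal of genus $j_f$.

If $n=j=1$, then $R=0$ and $P_{n,\tau}=1$. Otherwise (ii) shows that the coefficient of $T^\kappa$ in $P_{n,\tau}$ has weights less than $|\kappa|+2n-h$. So $-q^hP_{n,\tau}$ is obtained from $R$ by keeping, in the coefficient of $T^\kappa$, the weights less than $|\kappa|+2n+h$. The reciprocity relation preserves the difference between the weight and $|\kappa|$, so this truncation of $R$ is reciprocal.
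\end{proof}

\section{An application}\label{s5}

We keep $p=2$, and compute the correction polynomials at a node ($n=1$, $\tau\in\TT_0$) and at a cusp ($n=2$, $\tau\in\TT_{-1}$). Define $U_\nu$ and $c_\nu(T)$ by
\[
U_\nu(\alpha+q/\alpha)=\sum_{i=0}^\nu\alpha^i(q/\alpha)^{\nu-i},\qquad
\prod_{i=1}^r(1-at_i+qt_i^2)=\sum_\nu c_\nu(T)\,U_\nu(a).
\]
The coefficient of $T^\kappa$ in $c_\nu$ is an integer multiple of $q^{(|\kappa|-\nu)/2}$, so $c_\nu^\sharp=q^\nu c_\nu$.

For $\nu>0$, let $\mathrm T_{\nu+2}(q)$ be the trace of Frobenius on Deligne's representation attached to the cusp forms of level one and weight $\nu+2$. It is pure of weight $\nu+1$, and for $q=2$ it is the trace of the second Hecke operator. By \cite{De1}, in every characteristic the sum of $U_\nu(a_E)/|\mathrm{Aut}\,E|$ over the elliptic curves $E/k$ equals $q$ for $\nu=0$, equals $-1-\mathrm T_{\nu+2}(q)$ for even $\nu>0$, and vanishes for odd $\nu$.

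\begin{thm} --- In characteristic two,
\[
P_{\rm node}=\sum_{\nu\ge0}\chi^\nu c_\nu,\qquad P_{\rm cusp}=c_0-\sum_{\nu>0}\mathrm T_{\nu+2}(q)\,c_\nu .
\]
\end{thm}

\begin{proof}
At a node, \eqref{eq:rec} reads
\[
q^2P^\sharp-qP=q(q-1)\prod_i(1-\chi t_i)(1-\chi qt_i)=q\sum_\nu\chi^\nu(q^{\nu+1}-1)c_\nu .
\]
The stated polynomial solves this equation and satisfies (ii).

Let $M_{\rm ord}$ and $M_{\rm ss}$ be the sums of $\prod_i(1-a_Et_i+qt_i^2)/|\mathrm{Aut}\,E|$ over the ordinary and the supersingular elliptic curves. Put
\[
M=M_{\rm ord}+M_{\rm ss}+\sum_{\nu\text{ even}}c_\nu=(q+1)c_0-\sum_{\nu>0}\mathrm T_{\nu+2}(q)\,c_\nu .
\]
Then $M^\sharp=M/q$. The supersingular locus has dimension zero, so the coefficient of $T^\kappa$ in $M_{\rm ss}$ is pure of weight $|\kappa|$. Hence $M_{\rm ss}^\sharp=M_{\rm ss}$.

For fixed $c$ and $z$, the classes $cx+c'/(x-z)+c''$ with $c'\ne0$ give each ordinary curve once. The classes $cx+c''$ with one node contribute $q\sum_{\nu\text{ even}}c_\nu$ to $C_1(X)$. So $C_1(X)=q(M-M_{\rm ss})$ on $\TT_1$. The polynomials $f\sim cx^3$ give the supersingular curves, and the average of $C_0(X)(ct^3)$ over $c\in k^\times$ is $M_{\rm ss}$. This averaging takes $\mu_3$-invariants, so it commutes with $\sharp$. By \eqref{eq:F},
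\[
F_1=M-qM_{\rm ss}\ \text{ on }\TT_1,\qquad \sum_{c\in k^\times}F_0(ct^3)=(q-1)M_{\rm ss}.
\]

Two kinds of classes contribute to the coefficient of $u^2$ in $I(X,F)(ct^{-1})$. The first is $f=c/(x-z)$. The second has $f'=c(x-z)^2/a^2$, with $a$ monic quadratic and $a(z)\neq0$; its inseparable type at $z$ is $c\,a(z)^{-2}t^3$. With $P=P_{\rm cusp}$, axiom (i) becomes
\[
q^4P^\sharp=q^2\big(P+(q-1)(M-qM_{\rm ss})\big)+q^3(q-1)M_{\rm ss}=q^2P+q^2(q-1)M .
\]
The stated polynomial solves this equation and satisfies (ii).
\end{proof}

The supersingular terms cancel in the last step. What remains are the formulas found in odd characteristic for $l=2$ and $l=3$ in \cite[Appendix C and \S5]{DP}, now with $q$ a power of $2$. For example, when $r=10$ and $q=2$, the coefficient of $t_1\cdots t_{10}$ in $P_{\rm cusp}$ is $42\cdot2^5-\mathrm T_{12}(2)=1368$, since Ramanujan's function takes the value $-24$ at $2$.

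\end{document}
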